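\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\FF{\mathcal{F}}
\def\EE{\mathcal{E}}
\def\RR{\mathcal{R}}

\begin{document}

\title{A short proof of recurrence for the\\ once reinforced random walk on $\Z\times\Gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kious, Schapira and Singh proved that, for a finite connected graph $\Gamma$, the once reinforced random walk on $\Z\times\Gamma$ is recurrent when the reinforcement is at least $C|\Gamma|^{40}$. We give a short proof, which lowers the threshold to $81|\Gamma|^8$. It consists in following the voltage at the position of the walker, and uses only elementary facts about finite electrical networks and the optional stopping theorem. The same estimate also gives their shape theorem, with smaller fluctuations.

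MSC 2020 \emph{subject classifications:} 60K35.
\end{abstract}

\section{Introduction}

\subsection{General overview}

The once-reinforced random walk (ORRW), introduced by Davis \cite{Dav}, gives weight $1+\delta$ to the edges it has already crossed and weight $1$ to all others. Its recurrence and transience are well understood on trees \cite{DKL,CKS}, but much less so on graphs with cycles. On $\Z^d$, Elboim and Kozma \cite{EK} proved transience for $d\ge6$ and small $\delta$; we refer to \cite{BP} for a recent account of the lattice case.

The study of cylinders $\Z\times\Gamma$ began with Sellke \cite{Sel}, who proved recurrence on the two-line ladder for all $\delta>0$, and on wider ladders for small $\delta$. Vervoort \cite{Ver} outlined an argument for large $\delta$ in an unpublished manuscript. Kious, Schapira and Singh \cite{KSS} gave a complete proof for $\delta\ge C|\Gamma|^{40}$, together with a shape theorem. They start from Vervoort's martingale for the horizontal coordinate, in which each first crossing of a horizontal edge contributes $\pm\delta$, and show that the negative contributions are nearly cancelled by positive ones. This requires a comparison of exit probabilities, diffusive estimates on arbitrary subgraphs, and the construction of fully covered cross-sections (``walls'').

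We replace the horizontal coordinate by the voltage of a unit current flowing along the cylinder, computed with the weights of the present moment. The voltage at the walker must fall by about $\delta/|\Gamma|$ for each new level reached. On the other hand it is a martingale, except at the source and at the updates of the weights, and we show that an update lowers it by at most a constant times $|\Gamma|\sqrt\delta$, \emph{whatever the shape of the range}. There are at most $|\Gamma|^2$ updates per level, so for large $\delta$ the updates cannot account for the fall. No cancellation is needed, and none of the three ingredients above is used.

Evaluating a time-dependent harmonic function along the walk is not a new idea. It is the method of ``potential sequences'' of Amir, Benjamini, Gurel-Gurevich and Kozma \cite{ABGK}, who trace it to \cite{Dav,Ver}. They work on trees, where the potential can be chosen monotone in time, and point out that their construction fails in the presence of cycles. Park and Ray \cite{PR} use time-dependent voltages on general graphs when the weights change slowly, and Bou-Rabee and Peres \cite{BP} use a potential compensated at first crossings to bound the range of the ORRW on $\Z^d$. What makes the method work here is the one-sided estimate of Lemma \ref{lem:slope}.

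\subsection{Model and results}

Let $\Gamma$ be a finite connected graph, $G=\Z\times\Gamma$ and $\delta\ge0$. The ORRW $(X_n)_{n\ge0}$ starts from a fixed vertex of $G$. Write $\FF_n=\sigma(X_0,\dots,X_n)$, and let $E_n$ be the set of undirected edges crossed during the first $n$ steps. Given $\FF_n$, the walk moves to a neighbor $y$ of $X_n$ with probability proportional to $1+\delta\mathbf 1\{\{X_n,y\}\in E_n\}$.

Our main purpose is to prove the following result, which contains \cite[Theorem 1.1]{KSS}.

\begin{theorem}\label{theo1}
If $\delta\ge81|\Gamma|^8$, then almost surely the ORRW on $\Z\times\Gamma$ visits every vertex infinitely often.
\end{theorem}

The shape theorem comes at little extra cost. Let $\RR_n$ be the graph with vertex set $\{X_0,\dots,X_n\}$ and edge set $E_n$, and let $t(n)$ be the first time at which this graph has $(2n+1)|\Gamma|$ vertices. For a real interval $I$, we write $I\times\Gamma$ for the subgraph of $G$ induced on $(I\cap\Z)\times\Gamma$.

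\begin{theorem}\label{theo2}
Let $\delta\ge10^5|\Gamma|^8$ and $\eta:=120|\Gamma|^4/\sqrt\delta$. Almost surely, for every large enough $n$ there is an integer $x_n$ such that, as graphs,
$$[x_n-n+n^\eta,\,x_n+n-n^\eta]\times\Gamma\ \subseteq\ \RR_{t(n)}\ \subseteq\ [x_n-n-n^\eta,\,x_n+n+n^\eta]\times\Gamma .$$
\end{theorem}

\begin{remark}
If $\delta\ge C|\Gamma|^{40}$ with $C$ large, then $\eta\le120\,\delta^{-2/5}\le\delta^{-1/8}$, and we recover \cite[Theorem 1.2]{KSS}. (The arXiv version of \cite{KSS} defines $t(n)$ with $(2|\Gamma|+1)n$ vertices, which we read as a misprint for $(2n+1)|\Gamma|$.) We do not revisit the result of \cite{KSS} on expected return times.
\end{remark}

\subsection{Organization of the paper}

Section \ref{sec:network} contains three deterministic lemmas on voltages. In Section \ref{sec:gambler} we combine them into a submartingale and deduce a bound on the expected maximum of the walk. Both theorems are derived from this bound in Section \ref{sec:proofs}.

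\section{Voltages on $\Z\times\Gamma$}\label{sec:network}

\subsection{Electrical networks}

On a finite connected graph with positive conductances $c$, let
$$\EE(f,g):=\sum_{\{x,y\}}c(\{x,y\})\,\big(f(x)-f(y)\big)\big(g(x)-g(y)\big),$$
the sum being over undirected edges. Given two vertices $p\ne q$, the \textbf{voltage of the unit current} from $p$ to $q$ is the function $w$, unique up to an additive constant, such that
\begin{equation}\label{voltage}
\EE(w,f)=f(p)-f(q)\qquad\text{for every function }f.
\end{equation}
We need the following standard facts; see \cite[Chapter 2]{LP}. The function $w$ is harmonic off $\{p,q\}$. By the maximum principle, its values on any set avoiding $p$ and $q$ lie between its minimum and its maximum on the outer boundary of that set. In particular $w(q)\le w\le w(p)$. Finally, no edge carries more than the total current:
\begin{equation}\label{current}
c(\{x,y\})\,|w(x)-w(y)|\le1 .
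\end{equation}
Indeed, if $w(x)>w(y)$, take $f=\mathbf 1\{w>w(y)\}$ in \eqref{voltage}; all the terms of $\EE(w,f)$ are then nonnegative.

\subsection{Notation}

Throughout, we set
$$m:=|\Gamma|,\qquad a:=1+\delta,\qquad K:=8m\sqrt a .$$
The \textbf{level} $\bar x$ of a vertex $x\in G$ is its coordinate in $\Z$. For $N\ge2$, let $G_N$ be the finite graph obtained from $G$ by gluing all vertices of level at most $0$ into a source $s$, gluing all vertices of level at least $N$ into a sink $z$, and deleting loops. We give $s$ level $0$ and $z$ level $N$, and we identify a vertex of $G$ with its image in $G_N$.

Given a set $A$ of edges of $G_N$, put conductance $1$ on $A$ and conductance $1/a$ on the other edges. Let $u_A$ be the voltage of the unit current from $s$ to $z$, normalized by $u_A(z)=0$. By \eqref{current},
\begin{equation}\label{steps}
\text{$u_A$ varies by at most $1$ along an edge of $A$, and by at most $a$ along any edge.}
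\end{equation}
We say that $A$ is \textbf{rooted} if its edges, together with $s$, form a connected graph. The vertices of that graph are called the vertices of $A$.

\subsection{Three estimates}

The first lemma is the usual rank-one perturbation formula. It describes the effect of reinforcing one edge.

\begin{lemma}\label{lem:update}
Let $e=\{x,y\}$ be an edge of $G_N$ not in $A$. Then $u_{A\cup\{e\}}(y)$ lies between $u_A(x)$ and $u_A(y)$.
\end{lemma}

\begin{proof}
Write $u=u_A$, $u'=u_{A\cup\{e\}}$ and $\beta=1-1/a$, and let $\EE'$ be the form associated with $A\cup\{e\}$. The two networks differ only by an extra conductance $\beta$ on $e$, so \eqref{voltage} gives
$$\EE'(u-u',f)=\beta\big(u(x)-u(y)\big)\big(f(x)-f(y)\big)\qquad\text{for every }f.$$
Hence $u-u'=\beta(u(x)-u(y))\,w$, where $w$ is the voltage of the unit current from $x$ to $y$ in the new network, normalized by $w(z)=0$. We have $w(y)\le0\le w(x)$, and $w(x)-w(y)\le1$ by \eqref{current}. Therefore $u'(y)=u(y)+\lambda(u(x)-u(y))$, with $\lambda=-\beta w(y)\in[0,1]$.
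\end{proof}

The next lemma is the key step. Along an edge leaving $A$, the voltage can fall by an amount of order $a$, but it can only rise by an amount of order $\sqrt a$.

\begin{lemma}\label{lem:slope}
Let $A$ be rooted, let $x$ be a vertex of $A$, and let $y$ be a neighbor of $x$ in $G_N$. Then $u_A(y)-u_A(x)\le K$.
\end{lemma}

\begin{proof}
Write $u=u_A$ and $D=u(y)-u(x)$. We may assume that $D\ge3$. Let $f$ be the function $u$ truncated from below at $u(x)$ and from above at $u(y)$. Along each edge, the increment of $f$ has the sign of the increment of $u$ and is no larger in absolute value. Thus
\begin{equation}\label{energy}
\EE(f,f)\ \le\ \EE(u,f)\ =\ f(s)-f(z)\ =\ D .
\end{equation}

Follow a path of edges of $A$ from $x$ to $s$. By \eqref{steps}, $u$ goes from $u(x)$ to $u(s)\ge u(y)$ in steps of size at most $1$. So there are at least $\lfloor D/3\rfloor\ge D/6$ vertices $v$ with
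$$u(x)+D/3\ \le\ u(v)\ \le\ u(y)-D/3 .$$
None of them is $s$ or $z$, so they occupy at least $D/(6m)$ of the levels $1,\dots,N-1$.

Consider such a vertex $v$, at level $j$. Since $x$ and $y$ are neighbors, we have $j\ge\bar x$ or $j\le\bar y$. As $u$ is maximal at $s$, the maximum principle shows that its minimum over levels $0,\dots,j$ is attained at level $j$. So if $j\ge\bar x$, level $j$ contains a vertex where $u\le u(x)$. Likewise, as $u$ is minimal at $z$, if $j\le\bar y$ then level $j$ contains a vertex where $u\ge u(y)$. In both cases, $f$ differs by at least $D/3$ between $v$ and another vertex of level $j$.

These two vertices are joined inside level $j$ by a path of fewer than $m$ edges, each of conductance at least $1/a$. By Cauchy--Schwarz, this path contributes at least $(D/3)^2/(am)$ to $\EE(f,f)$. Summing over the levels and using \eqref{energy}, we get
$$\frac{D}{6m}\cdot\frac{D^2}{9am}\ \le\ D ,$$
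that is, $D^2\le54m^2a\le K^2$.
\end{proof}

The last lemma says that the voltage on $A$ is essentially determined by how far $A$ extends.

\begin{lemma}\label{lem:size}
Let $A$ be rooted, and let $r<N$ be the highest level of its vertices. For every vertex $x$ of $A$,
$$\Big|u_A(x)-\frac am(N-r)\Big|\ \le\ mr+am .$$
\end{lemma}

\begin{proof}
For $r\le j<N$, the $m$ edges between levels $j$ and $j+1$ have conductance $1/a$. Applying \eqref{voltage} to the indicator function of levels $0,\dots,j$, we see that the average of $u_A$ over a level drops by exactly $a/m$ from $j$ to $j+1$. The average over level $r$ is therefore $a(N-r)/m$.

Let $v$ be a vertex of $A$ at level $r$. By \eqref{steps} and the connectedness of $\Gamma$, $u_A(v)$ is within $am$ of this average. Moreover $A$ is connected and has at most $mr+1$ vertices, so \eqref{steps} also gives $|u_A(x)-u_A(v)|\le mr$.
\end{proof}

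\section{Gambler's ruin type estimates}\label{sec:gambler}

In this section the ORRW starts from any vertex with $\bar X_0\le0$. For $0\le n\le\infty$, set
$$r_n:=\sup_{k\le n}\,\max(\bar X_k,0),\qquad V_n:=\#\{k<n\,:\,\bar X_k=0\}.$$

\subsection{A submartingale}

Fix $N\ge2$ and consider times $n\le N-1$, so that $r_n<N$. Let $A_n$ be the set of edges of $G_N$ crossed by time $n$, and write $u_n:=u_{A_n}$. The image of the trajectory in $G_N$ starts at $s$. Hence $A_n$ is rooted, $X_n$ is one of its vertices, and its highest level is $r_n$. For each $j$, at most $m+\binom m2\le m^2$ edges have their higher endpoint at level $j$, so
\begin{equation}\label{count}
|A_n|\le m^2r_n .
\end{equation}

\begin{lemma}\label{lem:submart}
The process $Z_n:=u_n(X_n)+K|A_n|+aV_n$, $0\le n\le N-1$, is a submartingale.
\end{lemma}

\begin{proof}
Let $n\le N-2$. We first keep the voltage fixed and move the walker. We claim that
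\begin{equation}\label{move}
\E[u_n(X_{n+1})\mid\FF_n]\ \ge\ u_n(X_n)-a(V_{n+1}-V_n).
\end{equation}
If $\bar X_n>0$, the weights of the ORRW around $X_n$ are $a$ times the conductances defined by $A_n$, and $u_n$ is harmonic at $X_n$, so equality holds. If $\bar X_n<0$, both $X_n$ and $X_{n+1}$ are glued to $s$, and equality holds again. If $\bar X_n=0$, then $V_{n+1}-V_n=1$, and \eqref{move} follows from \eqref{steps}.

We now update the voltage. If $A_{n+1}=A_n$, nothing changes. Otherwise $A_{n+1}$ is obtained by adding the edge $\{X_n,X_{n+1}\}$, and Lemmas \ref{lem:update} and \ref{lem:slope} give
$$u_{n+1}(X_{n+1})\ \ge\ \min\big(u_n(X_n),u_n(X_{n+1})\big)\ \ge\ u_n(X_{n+1})-K .$$
In both cases $u_{n+1}(X_{n+1})+K|A_{n+1}|\ge u_n(X_{n+1})+K|A_n|$. Together with \eqref{move}, this proves the lemma.
\end{proof}

\subsection{The expected maximum}

\begin{proposition}\label{prop:main}
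Assume that $\theta:=9m^4/\sqrt a<1$. For any stopping times $\sigma\le\tau\le\infty$, almost surely on $\{\sigma<\infty\}$,
$$(1-\theta)\,\E[r_\tau\mid\FF_\sigma]\ \le\ (1+\theta)\,r_\sigma+2m^2+m\,\E[V_\tau-V_\sigma\mid\FF_\sigma].$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:size} and \eqref{count}, for every $n\le N-1$,
$$\Big|Z_n-aV_n-\frac am(N-r_n)\Big|\ \le\ (m+Km^2)\,r_n+am\ \le\ \frac am\big(\theta r_n+m^2\big),$$
where we used $m+Km^2\le9m^3\sqrt a=\theta a/m$. Let $\tau'=\tau\wedge(N-1)$. On $\{\sigma\le N-1\}$, optional stopping gives $Z_\sigma\le\E[Z_{\tau'}\mid\FF_\sigma]$. Multiplying by $m/a$ and applying the above bound on both sides, we obtain
$$mV_\sigma+N-(1+\theta)r_\sigma-m^2\ \le\ \E\big[mV_{\tau'}+N-(1-\theta)r_{\tau'}+m^2\mid\FF_\sigma\big].$$
The terms $N$ cancel, leaving the desired inequality with $\tau'$ in place of $\tau$. We conclude by monotone convergence as $N\to\infty$.
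\end{proof}

\section{Proofs of Theorems \ref{theo1} and \ref{theo2}}\label{sec:proofs}

By translation, we may assume that $\bar X_0=0$. Degrees in $G$ are at most $m+1$, so at each step every neighbor is chosen with conditional probability at least $p:=1/(a(m+1))$.

\begin{proof}[{\bf Proof of Theorem \ref{theo1}}]
Since $a>81m^8$, we have $\theta<1$. For $j\ge1$, apply Proposition \ref{prop:main} with $\sigma=0$ and $\tau_j:=\inf\{n:V_n=j\}$. This gives
$$\E[r_{\tau_j}]\ \le\ \frac{2m^2+mj}{1-\theta}\ <\ \infty .$$
On the event that level $0$ is visited finitely often, some $\tau_j$ is infinite. So on this event $(\bar X_n)$ is almost surely bounded above and, by reflection, also bounded below. Thus almost surely the walk either visits level $0$ infinitely often or stays in a finite set. In both cases some vertex is visited infinitely often.

Since $p>0$, the conditional Borel--Cantelli lemma shows that, almost surely, every edge incident to a vertex visited infinitely often is crossed infinitely often. As $G$ is connected, the walk crosses every edge and visits every vertex infinitely often.
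\end{proof}

For the shape theorem we iterate over scales in geometric progression, as is done in \cite[Section 5]{KSS}.

\begin{proof}[{\bf Proof of Theorem \ref{theo2}}]
Note that $\theta<1/4$ and $\gamma:=13\theta<\eta<1$. Let $H_d$ be the hitting time of level $d$, and let $T_k$ be the first time at which all edges of $[k,k+1]\times\Gamma$ have been crossed. These times are almost surely finite by the previous proof. We claim that there is a constant $C=C(\Gamma,\delta)$ such that
\begin{equation}\label{cover}
\bP\big(H_{k+\lceil Ck^\gamma\rceil}\le T_k\big)\ \le\ k^{-\log3}\qquad\text{for all }k\ge1 .
\end{equation}

To prove this, translate level $k$ to level $0$, so that the walk starts at level $-k$, and write $T$ for the cover time of $[0,1]\times\Gamma$. There is $L=L(\Gamma)$ such that, from any vertex of level $0$, some path of at most $L$ steps crosses every edge of this slab. The walk follows that path with conditional probability at least $p^L$. Making one such attempt at every $L$-th visit to level $0$, we see that for any finite stopping time $\sigma$,
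$$\E[V_{T\vee\sigma}-V_\sigma\mid\FF_\sigma]\ \le\ Lp^{-L}.$$
Fix an integer $d_0$ with $\theta d_0\ge2m^2+mLp^{-L}$. For $d\ge d_0$, Proposition \ref{prop:main} with $\sigma=H_d$ and $\tau=T\vee H_d$ yields
$$\E[r_\tau-d\mid\FF_{H_d}]\ \le\ \frac{3\theta d}{1-\theta}\ \le\ 4\theta d .$$
Set $d_{i+1}:=\lceil(1+12\theta)d_i\rceil$. By Markov's inequality, $\bP(H_{d_{i+1}}\le T\mid\FF_{H_{d_i}})\le1/3$, and so $\bP(H_{d_i}\le T)\le3^{-i}$ by induction. Since $\theta d_0\ge1$, we have $d_i\le d_0e^{\gamma i}$. Taking $i=\lceil\log k\rceil$ proves \eqref{cover}, with $C=d_0e^{\gamma}$.

We return to the original coordinates. The bound \eqref{cover} is summable, so almost surely, for all but finitely many $k\ge1$, the slab $[k,k+1]\times\Gamma$ is covered before level $k+\lceil Ck^\gamma\rceil$ is reached. The symmetric statement holds on the left, and the finitely many remaining slabs are eventually covered. Let $-\ell$ and $r$ be the lowest and highest levels visited by time $t(n)$; both $\ell$ and $r$ tend to infinity with $n$. Then almost surely, for all large $n$,
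$$[-\ell+C\ell^\gamma,\,r-Cr^\gamma]\times\Gamma\ \subseteq\ \RR_{t(n)}\ \subseteq\ [-\ell,r]\times\Gamma .$$
Counting vertices gives $2n\le\ell+r\le2n+2+2C(\ell+r)^\gamma$, whence $\ell+r=2n+O(n^\gamma)$. With $x_n:=\lfloor(r-\ell)/2\rfloor$, both intervals in the display have endpoints $x_n\pm n+O(n^\gamma)$. Since $\gamma<\eta$, the theorem follows.
\end{proof}

\end{document}
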